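\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\D}{{\rm D}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\GW}{{\rm GW}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Hofer-Zehnder capacity and the coarea formula]
{The Hofer-Zehnder capacity near symplectic submanifolds via the coarea formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the coarea formula and one stretched almost complex structure
to give a short proof of G.~Lu's theorem that a closed symplectic
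submanifold of an arbitrary symplectic manifold has neighborhoods of
finite $\pi_1$-sensitive Hofer-Zehnder capacity, with the sharp value
for tubular neighborhoods. The proof needs no Floer equation. From the
theory of holomorphic curves it takes only the basic properties of
genus zero Gromov-Witten invariants.
\end{abstract}

\maketitle

\section{Introduction and results}

Hamiltonian periodic orbits close to a symplectic submanifold are the
subject of \cite{CiGiKe, GiGu, Ke, Lu1, Schl}, among other papers.
Much of that work bears on one question.

\begin{question}\label{q:1.1}
Let $B$ be a closed symplectic submanifold of positive codimension in
a symplectic manifold $(M,\omega)$. Is the ($\pi_1$-sensitive)
Hofer-Zehnder capacity finite on some neighborhood of $B$?
\end{question}

Finiteness forces closed characteristics on almost every hypersurface
of a thickening inside the neighborhood. For geometrically bounded,
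symplectically aspherical $M$, Cieliebak, Ginzburg and Kerman
\cite{CiGiKe} found contractible orbits on a dense set of levels near
$B$, and Ginzburg and G\"urel \cite{GiGu} bounded a relative version
of the capacity. Schlenk \cite{Schl} proved finiteness under
conditions on $M$ and on the codimension of $B$, and Lu \cite{Lu1}
settled codimension two. Kerman \cite{Ke} asked for the exact value,
and found it under asphericity and a homological condition on the
normal bundle.

\begin{question}\label{q:1.2}
Does a symplectic tubular neighborhood of $B$ of small radius $r$ have
capacity $\pi r^2$?
\end{question}

Lu answered both questions affirmatively in \cite{Lu2}. His proof has
three parts. He closes up the normal disk bundle to a projective
bundle, shows that the Gromov-Witten invariant counting lines in its
fibres is one, and applies his inequality between pseudo symplectic
capacities and Gromov-Witten invariants \cite[Theorem 1.10]{Lu1}. The
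third part is the link with dynamics, and it is the hard one. It
descends from work of Hofer and Viterbo \cite{HV} and of Liu and Tian
\cite{LiuT}; Usher \cite{Us} later gave another proof of a genus zero
version by means of deformed Floer homology. All these arguments study
a Cauchy-Riemann equation with a Hamiltonian term and its breaking
along periodic orbits. On a general manifold they require a virtual
theory for that equation, beyond the one which defines the
Gromov-Witten invariants.

We keep Lu's projective bundle and his lines, and replace the third
part by an elementary estimate (Theorem~\ref{th:2.1}). If $H$ has no
fast contractible orbits, then for a suitable $J$ the oscillation of
$H$ on any $J$-holomorphic sphere is at most the area of the sphere,
up to a prescribed error. The idea of stretching $J$ along a continuum
of energy levels, and of finding periodic orbits from curves of
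bounded area which cross them, is due to Fish and Hofer \cite{FiHo};
see also Prasad \cite{Pr}. Fish and Hofer analyze limits of curves
with their feral curve theory and obtain an almost existence theorem,
whose statement does not bound periods or capacities. What we add is
that a single $J$ and a pointwise computation suffice. No limit of
curves is taken, and the constant obtained is sharp.

The only deep result we quote is the existence of genus zero
Gromov-Witten invariants with their basic properties
(Theorem~\ref{th:4.1}). For general $B$ this rests on virtual
techniques, as it does in \cite{Lu2}. It involves no Hamiltonian and
serves only to produce one holomorphic curve.

We now fix the terminology. Define $X_H$ by $i_{X_H}\omega=dH$, and
call a nonconstant periodic orbit \emph{fast} if its period is less
than $1$. Consider the smooth functions $H$ on $M$ with
$0\le H\le\max H$ which vanish on a nonempty open set and equal
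$\max H$ outside a compact subset of $M\setminus\partial M$. Such an
$H$ is \emph{admissible} if it has no fast orbit, and
\emph{$0$-admissible} if it has no fast contractible orbit. The
suprema of $\max H$ over these two classes are the Hofer-Zehnder
capacity $c_{HZ}$ and its $\pi_1$-sensitive version $c_{HZ}^\circ$.
The Gromov width ${\mathcal W}_G$ is the supremum of $\pi R^2$ over
symplectically embedded balls of radius $R$ and full dimension. One
always has (cf. \cite{HZ})
\begin{equation}\label{e:1.1}
{\mathcal W}_G\le c_{HZ}\le c_{HZ}^\circ .
\end{equation}

Let $\Pi:(E,\bar\omega)\to B$ be the symplectic normal bundle of $B$,
of rank $2n>0$, and put $\beta=\omega|_B$. Choose a compatible complex
structure on $E$ and a connection $A$ on the unitary frame bundle
${\rm U}(E)$. For $v\in E$ and $w\in T_vE$ let $w^{\rm vert}$ be the
vertical part of $w$ with respect to $A$, and set
\begin{equation}\label{e:1.2}
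\lambda_A(w)=\tfrac12\bar\omega(v,w^{\rm vert}),\qquad
\bar\omega_A^t=\Pi^\ast\beta+t\,d\lambda_A,\qquad
\bar\omega_A=\bar\omega_A^1 .
\end{equation}
These are the minimal coupling forms of \cite{Lu2}, as explained in
Section 3. Write $\D_\varepsilon(E)=\{v\in E\,|\,|v|<\varepsilon\}$.
We prove the following form of \cite[Theorem 1.3]{Lu2}.

\begin{theorem}\label{th:1.3}
Let $B$ be a closed symplectic submanifold of positive codimension in
any symplectic manifold $(M,\omega)$, and let $E$ and $A$ be as above.
\begin{itemize}
\item[(i)] For all $\varepsilon,t>0$ such that $\bar\omega_A^t$ is
nondegenerate on $\D_\varepsilon(E)$,
\[
c_{HZ}(\D_\varepsilon(E),\bar\omega_A^t)\le
c_{HZ}^\circ(\D_\varepsilon(E),\bar\omega_A^t)\le\pi t\varepsilon^2 .
\]
\item[(ii)] There is $r_0>0$ such that, if $t\varepsilon^2\le r_0^2$,
then $\bar\omega_A^t$ is nondegenerate on $\D_\varepsilon(E)$ and
\[
{\mathcal W}_G(\D_\varepsilon(E),\bar\omega_A^t)=
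c_{HZ}(\D_\varepsilon(E),\bar\omega_A^t)=
c_{HZ}^\circ(\D_\varepsilon(E),\bar\omega_A^t)=\pi t\varepsilon^2 .
\]
\item[(iii)] For every $\delta>0$ some open neighborhood $W$ of $B$ in
$M$ satisfies
\[
{\mathcal W}_G(W,\omega)=c_{HZ}(W,\omega)=c_{HZ}^\circ(W,\omega)<\delta .
\]
\end{itemize}
\end{theorem}

In \cite{Lu2} the bound (i) is stated for $\varepsilon<\varepsilon_0$
and $t<t_0(\varepsilon)$, a range in which $\bar\omega_A^t$ is
nondegenerate on $\D_\varepsilon(E)$. So that range is covered here.
As in \cite{Lu2}, part (iii) and the almost existence theorem
\cite{HZ, MaSchl} give the dynamical consequence.

\begin{corollary}\label{cor:1.4}
Let $W$ be as in (iii), and let ${\mathcal S}_s$, $s\in(-1,1)$, be a
thickening in $W$ of a closed hypersurface. Then ${\mathcal S}_s$
carries a closed characteristic for almost all $s$. In particular,
every closed hypersurface of contact type in $W$ carries one.
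\end{corollary}

Section 2 contains the area estimate. Section 3 collects what we need
about the disk bundle and its projective closure. In Section 4 we
combine the two and prove Theorem~\ref{th:1.3}.

\section{Level sets and areas of holomorphic spheres}

In this section $(Q,\Omega)$ is any closed symplectic manifold, and
$|S|$ is the Lebesgue measure of a set $S\subset\R$. A \emph{rational
$J$-curve} is a map $u$ from a connected tree of spheres to $Q$ which
is $J$-holomorphic on each sphere. The main result of the section is
the following.

\begin{theorem}\label{th:2.1}
Let $H:Q\to\R$ be a smooth function without fast contractible orbits,
and let $\delta>0$. There is an $\Omega$-compatible almost complex
structure $J$ such that every rational $J$-curve $u$ satisfies
\begin{equation}\label{e:2.1}
\max(H\circ u)-\min(H\circ u)\le\int u^\ast\Omega+\delta .
\end{equation}
\end{theorem}

By Sard's theorem we can choose a compact set $C\subset H(Q)$ of
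regular values and a number $0<T<1$ with
\begin{equation}\label{e:2.2}
|H(Q)\setminus C|+(1-T)|C|<\delta .
\end{equation}
Put $N=H^{-1}(C)$. Fix a compatible almost complex structure $J_1$.
Norms of vectors and lengths of loops will always refer to the metric
$\Omega(\cdot,J_1\cdot)$. On the open set $\{dH\ne0\}$, which contains
the compact set $N$, define
\[
Y=\frac{J_1X_H}{|X_H|^2},\qquad \alpha=\Omega(\cdot,Y),\qquad
\xi=\ker dH\cap\ker\alpha .
\]
Then $\Omega(X_H,Y)=dH(Y)=\alpha(X_H)=1$. The subbundle $\xi$ is the
$\Omega$-orthogonal complement of the $J_1$-invariant plane spanned by
$X_H$ and $Y$, so it is $J_1$-invariant. Also
$\ker dH=\R X_H\oplus\xi$.

\begin{lemma}\label{lem:2.2}
There is $\kappa>0$ with the following property. If
$\gamma:\R/\ell\Z\to N$ is a smooth loop, contractible in $Q$, with
$0<\ell\le T$ and $\alpha(\dot\gamma)\equiv1$, then
\[
e(\gamma):=\int_0^\ell|\dot\gamma-X_H(\gamma)|^2\,ds\ge\kappa .
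\]
\end{lemma}

\begin{proof}
Embed $Q$ in some $\R^d$, and take a compactly supported $1$-form
$\sum a_i\,dx_i$ on $\R^d$ which restricts to $\alpha$ near $N$. For
every loop $\gamma$ in $N$,
\[
\int_\gamma\alpha=\int_\gamma\sum_i\bigl(a_i-a_i(\gamma(0))\bigr)\,dx_i
\le K\,{\rm length}(\gamma)^2,
\]
with $K$ independent of $\gamma$, because the $a_i$ are Lipschitz. For
a loop as in the statement the left side is $\ell$, while
${\rm length}(\gamma)^2\le\ell\int_0^\ell|\dot\gamma|^2ds$. Dividing
by $\ell$ we get
\begin{equation}\label{e:2.3}
1\le K\int_0^\ell|\dot\gamma|^2\,ds\le
2K\bigl(\ell\max|X_H|^2+e(\gamma)\bigr).
\end{equation}

Suppose that $\gamma_k$ are such loops, with periods $\ell_k$ and
$e(\gamma_k)\to0$. By (\ref{e:2.3}) a subsequence has
$\ell_k\to\ell\in(0,T]$. The loops $x_k(s)=\gamma_k(\ell_ks)$,
$s\in\R/\Z$, satisfy $\dot x_k-\ell_kX_H(x_k)\to0$ in $L^2$. They are
therefore bounded in $W^{1,2}$, and a further subsequence converges
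uniformly to a loop $x$ in $N$ with
\[
x(s)-x(0)=\ell\int_0^sX_H(x(s'))\,ds'\quad\text{in }\R^d .
\]
Thus $s\mapsto x(s/\ell)$ is an orbit of period $\ell<1$. It is
nonconstant since $X_H\ne0$ on $N$, and contractible since it is a
uniform limit of contractible loops. This contradicts the assumption
on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2.1}]
Let $f$ be a smooth positive function on $\{dH\ne0\}$ which equals
$\kappa$ on $N$ and equals $|X_H|^2$ outside a compact subset. Define
\[
JX_H=fY,\qquad JY=-f^{-1}X_H,\qquad J|_\xi=J_1|_\xi .
\]
This $J$ is compatible with $\Omega$. It agrees with $J_1$ wherever
$f=|X_H|^2$, so it extends by $J_1$ to all of $Q$.

Let $u:(S^2,j)\to Q$ be $J$-holomorphic and put $h=H\circ u$. We claim
that
\begin{equation}\label{e:2.4}
\int_{S^2}u^\ast\Omega\ge T\,|C\cap h(S^2)| .
\end{equation}
Let $C'$ be the set of regular values of $h$ in $C\cap h(S^2)$; it has
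full measure there. For $c\in C'$ the set $h^{-1}(c)$ is a nonempty
finite union of circles. Let $\Gamma$ be one of them and let $w\ne0$
be tangent to $\Gamma$. Since $dh(w)=0$, we can write
\begin{equation}\label{e:2.5}
du(w)=aX_H+\eta,\qquad du(jw)=a\kappa Y+J_1\eta
\end{equation}
with $a\in\R$ and $\eta\in\xi$. Hence $dh(jw)=a\kappa$, and $a\ne0$
because $c$ is a regular value. So $\Gamma$ has a parametrization
$z:\R/\ell\Z\to\Gamma$ for which $w=\dot z$ gives $a\equiv1$. The loop
$\gamma=u\circ z$ lies in $N$ and satisfies $\dot\gamma=X_H+\eta$ and
$\alpha(\dot\gamma)\equiv1$. It is contractible because it factors
through $S^2$. From (\ref{e:2.5}),
\[
\frac{u^\ast\Omega(\dot z,j\dot z)}{dh(j\dot z)}
=\frac{\kappa+|\eta|^2}{\kappa}
=1+\frac{|\dot\gamma-X_H(\gamma)|^2}{\kappa}.
\]
The form $u^\ast\Omega$ is nonnegative on all of $S^2$. Integrating it
first along the levels of $h$, that is, applying the coarea formula,
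we obtain
\[
\int_{S^2}u^\ast\Omega\ge\int_{C'}\ \sum_{\Gamma\subset h^{-1}(c)}
\Bigl(\ell+\frac{e(\gamma)}{\kappa}\Bigr)\,dc ,
\]
where $\ell$ and $\gamma$ depend on $\Gamma$. Every summand is at
least $T$: either $\ell>T$, or $e(\gamma)/\kappa\ge1$ by
Lemma~\ref{lem:2.2}. This proves (\ref{e:2.4}).

Now let $u$ be a rational $J$-curve. Its domain is connected, so the
image of $H\circ u$ is an interval $I$. Adding (\ref{e:2.4}) over the
components gives $\int u^\ast\Omega\ge T|C\cap I|$, and (\ref{e:2.2})
gives $|I|\le T|C\cap I|+\delta$.
\end{proof}

\section{Coupling forms on disk bundles and projective bundles}

We recall the minimal coupling of Sternberg and Weinstein (cf.
\cite{GuSt}) and the projective closure of \cite{Lu2}, with proofs of
the facts we use. Let $G=U(n)$ act on a symplectic manifold
$(F,\sigma)$ with equivariant moment map $\mu$, so that
$i_{\zeta_F}\sigma=d\langle\mu,\zeta\rangle$ for
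$\zeta\in{\mathfrak u}(n)$. The projection of any associated bundle
${\rm U}(E)\times_GF$ to $B$ is again denoted by $\Pi$. For a frame
$q$ over $b\in B$, the connection splits the tangent space at $[q,x]$
as $T_bB\oplus T_xF$, and its curvature is a
${\mathfrak u}(n)$-valued $2$-form $R_q$ on $T_bB$.

\begin{lemma}\label{lem:3.1}
The form $\sigma-d\langle\mu,A\rangle$ on ${\rm U}(E)\times F$
descends to a closed form $\tau_F$ on ${\rm U}(E)\times_GF$. In the
above splitting,
\begin{equation}\label{e:3.1}
\Pi^\ast\beta+s\tau_F=
\bigl(\beta_b-s\langle\mu(x),R_q\rangle\bigr)\oplus s\sigma_x
\qquad(s\in\R).
\end{equation}
\end{lemma}

\begin{proof}
The $1$-form $\langle\mu,A\rangle$ is invariant under
$(q,x)\mapsto(qg,g^{-1}x)$, and its value on the generator
$(\zeta_{{\rm U}(E)},-\zeta_F)$ is $\langle\mu,\zeta\rangle$. By
Cartan's formula, contracting $d\langle\mu,A\rangle$ with this
generator gives $-d\langle\mu,\zeta\rangle$. Contracting $\sigma$
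gives the same, so the difference descends. On $\ker A\oplus TF$ we
have $d\langle\mu,A\rangle=\langle\mu,dA\rangle$, and $dA$ is the
curvature on $\ker A$.
\end{proof}

For $F=(\C^n,\omega_{\rm std})$ take
$\langle\mu(z),\zeta\rangle=-\frac12\omega_{\rm std}(z,\zeta z)$. The
pullback of $\lambda_A$ to ${\rm U}(E)\times\C^n$ is
\[
\tfrac12\omega_{\rm std}(z,dz+Az)=
\tfrac12\omega_{\rm std}(z,dz)-\langle\mu,A\rangle ,
\]
so $\tau_{\C^n}=d\lambda_A$. Hence $\bar\omega_A$ pulls back to
$\beta+\omega_{\rm std}-d\langle\mu,A\rangle$. This is the formula
that characterizes the reduced form in \cite[Sections 2, 3]{Lu2}.

For $F=(\CP^n,\omega_{\rm FS})$, with lines of area $\pi$, let $G$ act
by $g[z:w]=[gz:w]$, where $z\in\C^n$ and $w\in\C$. From now on
\[
Q={\rm U}(E)\times_G\CP^n={\rm P}(E\oplus\C).
\]
It contains the section $Z_0=\{z=0\}$ and the divisor
$Z_\infty=\{w=0\}$. For $\rho>0$ the map
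\[
\iota_\rho:(B^{2n}(\rho),\omega_{\rm std})\to
(\CP^n\setminus\CP^{n-1},\rho^2\omega_{\rm FS}),\qquad
z\mapsto\bigl[z:\sqrt{\rho^2-|z|^2}\bigr],
\]
is an equivariant symplectomorphism. The smooth map
$\mu'([z:w])=\mu(z)/(|z|^2+|w|^2)$ satisfies
$\rho^2\mu'\circ\iota_\rho=\mu$, so by density it is a moment map on
$\CP^n$. With this moment map we set
\[
\Omega_\rho=\Pi^\ast\beta+\rho^2\tau_{\CP^n}.
\]
The class $L\in H_2(Q;\Z)$ of a line in a fibre satisfies
\begin{equation}\label{e:3.2}
\Omega_\rho(L)=\pi\rho^2,\qquad L\cdot Z_\infty=1,\qquad\Pi_\ast L=0 .
\end{equation}

\begin{theorem}\label{th:3.2}
These forms have the following properties.
\begin{itemize}
\item[($1^\circ$)] The map $v\mapsto\sqrt t\,v$ identifies
$(\D_\varepsilon(E),\bar\omega_A^t)$ with
$(\D_{\sqrt t\varepsilon}(E),\bar\omega_A)$.
\item[($2^\circ$)] The form $\bar\omega_A$ is symplectic near the zero
section, restricts to $\beta$ on it, and gives it the symplectic
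normal bundle $(E,\bar\omega)$.
\item[($3^\circ$)] If $\bar\omega_A$ is nondegenerate on $\D_r(E)$ and
$0<\rho<r$, then $\Omega_\rho$ is symplectic, and
$(\D_\rho(E),\bar\omega_A)$ is symplectomorphic over $B$ to
$(Q\setminus Z_\infty,\Omega_\rho)$.
\item[($4^\circ$)] There is $r_0>0$ such that, for $0<r\le r_0$, the
manifold $(\D_r(E),\bar\omega_A)$ is symplectic and has Gromov width
at least $\pi r^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Property ($1^\circ$) holds because $\lambda_A$ is homogeneous of
degree two. Property ($2^\circ$) is (\ref{e:3.1}) at $x=0$, together
with the compactness of $B$.

For ($3^\circ$), the hypothesis and (\ref{e:3.1}) say that
$\beta_b-\langle\mu(z),R_q\rangle$ is nondegenerate for all $q$ and
all $|z|<r$. The values of $\rho^2\mu'$ are the values of $\mu$ on
$\{|z|\le\rho\}$, so (\ref{e:3.1}) shows that $\Omega_\rho$ is
nondegenerate. The map $\iota_\rho$ respects the actions, the forms
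and the moment maps, and therefore induces the symplectomorphism.

For ($4^\circ$) we use a standard way of embedding balls (cf.
\cite{KaTo}). The circle action $v\mapsto e^{i\theta}v$ preserves
$\bar\omega_A$. Its generator is vertical and $|v|$ is constant in
horizontal directions, so (\ref{e:3.1}) gives
$i_{\partial_\theta}\bar\omega_A=-\frac12d|v|^2$. Fix $b\in B$ and let
$\dim B=2k$. By the equivariant Darboux theorem \cite{GuSt} there are
$r_0>0$ and an equivariant symplectic embedding $\phi$ of the ball
$B^{2k+2n}(r_0)\subset\C^k\times\C^n$ into $E$ with $\phi(0)=b$, the
circle acting on the factor $\C^n$. The functions $|\phi(y,z)|^2$ and
$|z|^2$ have the same differential and vanish at the origin, so they
are equal. Hence $\phi(B^{2k+2n}(r))\subset\D_r(E)$ for $r\le r_0$.
Finally, decrease $r_0$ so that $\bar\omega_A$ is nondegenerate on
$\D_{r_0}(E)$.
\end{proof}

\section{Proof of the main theorem}

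We first recall the facts about Gromov-Witten invariants that will be
used. Let $(V,\Omega)$ be a closed symplectic manifold,
$0\ne L\in H_2(V;\Z)$, and $J$ a tame almost complex structure. Write
$\overline{\mathcal M}_{0,m}(L,J)$ for the space of genus zero stable
$J$-holomorphic maps of class $L$ with $m$ marked points, and
$\ev:\overline{\mathcal M}_{0,2}(L,J)\to V\times V$ for the evaluation
map. The image under $\ev$ of the virtual fundamental class is a class
$\GW_L\in H_\ast(V\times V;\Q)$. It was constructed in \cite{FO, LiT};
see \cite{HiSw, Pa} for later treatments.

\begin{theorem}[\cite{FO, HiSw, LiT, Pa}]\label{th:4.1}
The class $\GW_L$ has the following properties.
\begin{itemize}
\item[(a)] It does not depend on $J$, and it is unchanged when
$\Omega$ varies in a path of symplectic forms.
\item[(b)] If $\GW_L\cdot[S]\ne0$ for a closed oriented submanifold
$S\subset V\times V$, then the image of $\ev$ meets $S$.
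\item[(c)] Suppose that each element of
$\overline{\mathcal M}_{0,0}(L,J)$ is an embedded sphere whose
linearized Cauchy-Riemann operator is onto. Then
$\overline{\mathcal M}_{0,2}(L,J)$ is the closed oriented manifold of
triples $(\Sigma,x_1,x_2)$, where $\Sigma$ is such a sphere and
$x_1,x_2\in\Sigma$, and $\GW_L$ is the image of its ordinary
fundamental class.
\end{itemize}
\end{theorem}

We return to $Q={\rm P}(E\oplus\C)$. Since each component of $B$ can
be treated separately, we assume that $B$ is connected.

\begin{theorem}\label{th:4.2}
Suppose that $\bar\omega_A$ is nondegenerate on $\D_r(E)$, and let
$0<\rho<r$. For every $\Omega_\rho$-tame $J$, each point of $Q$ lies
on a rational $J$-curve of class $L$.
\end{theorem}

We derive the main theorem first and then prove this statement.

\begin{proof}[Proof of Theorem~\ref{th:1.3}]
By Theorem~\ref{th:3.2}($1^\circ$) it suffices to consider
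$(\D_r(E),\bar\omega_A)$ with $r=\sqrt t\,\varepsilon$.

{\bf Step 1.} {\it The upper bound.} Let $H$ be $0$-admissible on
$\D_r(E)$. Choose $\rho<r$ such that $H=\max H$ outside a compact
subset of $\D_\rho(E)$. By Theorem~\ref{th:3.2}($3^\circ$) we may
regard $H$ as a smooth function on $(Q,\Omega_\rho)$ which equals
$\max H$ near $Z_\infty$. Its nonconstant orbits lie in $\D_\rho(E)$.
If one of them is contractible in $Q$, its projection to $B$ is
contractible, and so the orbit is contractible in $\D_\rho(E)$. Thus
$H$ has no fast contractible orbits on $Q$.

Given $\delta>0$, take $J$ from Theorem~\ref{th:2.1}. By
Theorem~\ref{th:4.2} there is a rational $J$-curve of class $L$
through a point where $H=0$. By (\ref{e:3.2}) it has area $\pi\rho^2$
and meets $Z_\infty$, where $H=\max H$. So (\ref{e:2.1}) yields
\[
\max H\le\pi\rho^2+\delta<\pi r^2+\delta .
\]
As $H$ and $\delta$ were arbitrary,
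$c_{HZ}^\circ(\D_r(E),\bar\omega_A)\le\pi r^2$. With (\ref{e:1.1})
this is (i).

{\bf Step 2.} {\it The equalities.} For $r\le r_0$,
Theorem~\ref{th:3.2}($4^\circ$), (\ref{e:1.1}) and Step 1 give
\[
\pi r^2\le{\mathcal W}_G\le c_{HZ}\le c_{HZ}^\circ\le\pi r^2
\]
on $(\D_r(E),\bar\omega_A)$, which is (ii). By
Theorem~\ref{th:3.2}($2^\circ$) and the symplectic neighborhood
theorem \cite{McSa}, for all small $r$ this manifold is
symplectomorphic to an open neighborhood $W$ of $B$ in $M$. Taking
also $r\le r_0$ and $\pi r^2<\delta$ proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4.2}]
We count lines in the fibres, as Lu does. Choose a $\beta$-compatible
$J_B$ on $B$, and define $J_0=J_B\oplus J_{\rm FS}$ on $Q$ in the
splitting given by $A$, where $J_{\rm FS}$ is the complex structure of
$\CP^n$. By (\ref{e:3.1}), $\Omega_s$ tames $J_0$ for some small
$s\in(0,\rho)$. By Theorem~\ref{th:3.2}($3^\circ$) the forms
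$\Omega_{s'}$ with $s\le s'\le\rho$ are all symplectic. So, by
Theorem~\ref{th:4.1}(a), we may compute $\GW_L$ with $J_0$.

The projection $\Pi$ is $(J_0,J_B)$-holomorphic and $\Pi_\ast L=0$.
Hence a stable $J_0$-holomorphic map of class $L$ projects to a curve
of zero area, that is, to a point $b$. It lies in the fibre over $b$
and has degree one there, so it is a line $u$. The linearized operator
at $u$ preserves the vertical subbundle
${\mathcal O}(2)\oplus{\mathcal O}(1)^{n-1}$ of $u^\ast TQ$. On this
subbundle, and on the trivial quotient bundle with fibre $T_bB$, it
induces the standard operator $\bar\partial$. Both of these are onto,
so the linearized operator is onto and Theorem~\ref{th:4.1}(c)
applies.

Let $p\in Q\setminus Z_0$. Exactly one triple $(\Sigma,x_1,x_2)$ has
$x_1=p$ and $x_2\in Z_0$. Two distinct points of a fibre span a unique
line, so near this triple $\ev$ is a diffeomorphism onto an open
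subset of the fibre product $Q\times_BQ$. Since $Z_0$ is a section,
$\{p\}\times Z_0$ has complementary dimension to $Q\times_BQ$ in
$Q\times Q$ and meets it transversally. Therefore
\[
\GW_L\cdot[\{p\}\times Z_0]=\pm1 .
\]
As $Q$ is connected, the same holds for every $p\in Q$.
Theorem~\ref{th:4.1}(b), applied to $\Omega_\rho$ and $J$, now gives
the required curve.
\end{proof}

\begin{remark}\label{rm:4.3}
The inequality of \cite{Lu1} is proved for the virtual cycles of Liu
and Tian, and the last part of \cite{Lu2} checks that those particular
cycles give the naive count of lines. Theorem~\ref{th:2.1} asks only
that a curve exist, so here any construction with properties (a)--(c)
will do.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CiGiKe} K. Cieliebak, V. L. Ginzburg and E. Kerman,
\emph{Symplectic homology and periodic orbits near symplectic
submanifolds}, Comment. Math. Helv. {\bf 79} (2004), 554--581.

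\bibitem{FiHo} J. W. Fish and H. Hofer, \emph{Almost existence from
the feral perspective and some questions}, Ergodic Theory Dynam.
Systems {\bf 42} (2022); arXiv:2006.16351.

\bibitem{FO} K. Fukaya and K. Ono, \emph{Arnold conjecture and
Gromov-Witten invariant}, Topology {\bf 38} (1999), 933--1048.

\bibitem{GiGu} V. L. Ginzburg and B. Z. G\"urel, \emph{Relative
Hofer-Zehnder capacity and periodic orbits in twisted cotangent
bundles}, Duke Math. J. {\bf 123} (2004), 1--47.

\bibitem{GuSt} V. Guillemin and S. Sternberg, \emph{Symplectic
Techniques in Physics}, Cambridge University Press, 1984.

\bibitem{HiSw} A. Hirschi and M. Swaminathan, \emph{Global Kuranishi
charts and a product formula in symplectic Gromov-Witten theory},
Selecta Math. (N.S.) {\bf 30} (2024); arXiv:2212.11797.

\bibitem{HV} H. Hofer and C. Viterbo, \emph{The Weinstein conjecture
in the presence of holomorphic spheres}, Comm. Pure Appl. Math.
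{\bf 45} (1992), 583--622.

\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic Invariants and
Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem{KaTo} Y. Karshon and S. Tolman, \emph{The Gromov width of
complex Grassmannians}, Algebr. Geom. Topol. {\bf 5} (2005), 911--922.

\bibitem{Ke} E. Kerman, \emph{Squeezing in Floer theory and refined
Hofer-Zehnder capacities of sets near symplectic submanifolds}, Geom.
Topol. {\bf 9} (2005), 1775--1834.

\bibitem{LiT} J. Li and G. Tian, \emph{Virtual moduli cycles and
Gromov-Witten invariants of general symplectic manifolds}, in: Topics
in Symplectic 4-Manifolds, International Press, 1998, 47--83.

\bibitem{LiuT} G. Liu and G. Tian, \emph{Weinstein conjecture and
GW-invariants}, Commun. Contemp. Math. {\bf 2} (2000), 405--459.

\bibitem{Lu1} G. Lu, \emph{Gromov-Witten invariants and pseudo
symplectic capacities}, Israel J. Math. {\bf 156} (2006), 1--63.

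\bibitem{Lu2} G. Lu, \emph{Finiteness of the Hofer-Zehnder capacity of
neighborhoods of symplectic submanifolds}, Int. Math. Res. Not.
(2006), Art. ID 76520, 1--33.

\bibitem{MaSchl} L. Macarini and F. Schlenk, \emph{A refinement of the
Hofer-Zehnder theorem on the existence of closed characteristics near
a hypersurface}, Bull. London Math. Soc. {\bf 37} (2005), 297--300.

\bibitem{McSa} D. McDuff and D. Salamon, \emph{Introduction to
Symplectic Topology}, 3rd ed., Oxford University Press, 2017.

\bibitem{Pa} J. Pardon, \emph{An algebraic approach to virtual
fundamental cycles on moduli spaces of pseudo-holomorphic curves},
Geom. Topol. {\bf 20} (2016), 779--1034.

\bibitem{Pr} R. Prasad, \emph{High-dimensional families of holomorphic
curves and three-dimensional energy surfaces}, arXiv:2405.01106.

\bibitem{Schl} F. Schlenk, \emph{Applications of Hofer's geometry to
Hamiltonian dynamics}, Comment. Math. Helv. {\bf 81} (2006), 105--121.

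\bibitem{Us} M. Usher, \emph{Deformed Hamiltonian Floer theory,
capacity estimates and Calabi quasimorphisms}, Geom. Topol. {\bf 15}
(2011), 1313--1417.

\end{thebibliography}

\end{document}
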